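\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
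\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bj}{\mathfrak{j}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ulim}{ulim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}

\title{A characterization of higher multiplier ideals via ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamaguchi proved that the ultra-test ideal of a $\Q$-Gorenstein pair over $\C$ is its multiplier ideal. We show that this is the degree zero part of an equality of graded modules. On one side are higher ultra-test modules, defined by divided ultra-Frobenii. On the other are higher multiplier modules, which include the higher multiplier ideals of a hypersurface. As applications, we express higher multiplier ideals as Frobenius roots, the minimal exponent as a limit of divided power analogs of $F$-pure thresholds, and the Kashiwara--Malgrange filtration in terms of a Frobenius lift.
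\end{abstract}

\maketitle

\section{Introduction}

Test ideals come from the tight closure theory of Hochster and Huneke \cite{HH}, and multiplier ideals come from resolution of singularities. By theorems of Hara \cite{Ha2}, Smith \cite{Sm} and Hara--Yoshida \cite{HY}, the multiplier ideal of a $\Q$-Gorenstein pair becomes the test ideal modulo large primes. From the viewpoint of Hodge theory, a multiplier ideal is only the first member of a sequence. For a function $f$ on a smooth variety, Budur and Saito \cite{BS} identified $\sJ(f^t)$ with the lowest Hodge piece of the Kashiwara--Malgrange filtration. The other pieces give ideals
\[
\sJ(f^t)=\sI_0(f^t),\ \sI_1(f^t),\ \sI_2(f^t),\ \dots,
\]
the higher multiplier ideals of Schnell and Yang \cite{SY}. For $0\le t<1$ they are Saito's microlocal multiplier ideals \cite{Sa3}. They detect the minimal exponent, which multiplier ideals cannot see once it exceeds $1$.

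Schoutens \cite{Sc1} carried the Frobenius map over to complex algebras by means of ultraproducts, and used it to characterize log terminal singularities \cite{Sc2}. Yamaguchi \cite[Theorem 1.1]{Y1} then defined the ultra-test ideal and proved that
\begin{equation}\label{eq:Y}
\tau_{\rm u}(R,\ba^t)=\sJ(R,\ba^t)
\end{equation}
for every normal $\Q$-Gorenstein local domain $R$ essentially of finite type over $\C$. Later work treats big Cohen--Macaulay test ideals \cite{Y2}, adjoint ideals \cite{TY}, and closure operations defined by resolutions and alterations \cite{EMRS}. These results all concern the lowest Hodge piece. Our purpose is to extend \eqref{eq:Y} to all the pieces.

Write $R$ as a localization of $A/P$ with $A$ smooth, and put $C_k=\Sym^k(P/P^2)\otimes R$. A lift of Frobenius to $A$ modulo $p^2$ sends $P$ into $P+(p)$. Dividing by $p$ and taking ultraproducts, we obtain \emph{divided ultra-Frobenii} $C_k\to R_\infty$. They define a closure operation, whose annihilator is the \emph{$k$-th ultra-test module} $\tau^k_{\rm u}(R,\ba^t)$. The \emph{$k$-th multiplier module} $\sJ_k(R,\ba^t)$ is defined in characteristic zero by a Koszul complex on a log resolution. For $k=0$ these are the two sides of \eqref{eq:Y}.

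\begin{thm}[Theorem \ref{main}, Corollary \ref{main1}]\label{1.1}
Let $R$ be a normal $\Q$-Gorenstein local domain essentially of finite type over $\C$, let $\ba\ne0$ be an ideal and let $t\ge0$ be a real number. For every $k\ge0$,
\[
\tau^k_{\rm u}(R,\ba^t)=\sJ_k(R,\ba^t)\quad\text{in }\Hom_R(C_k,R).
\]
The corresponding equality in $\Hom_R(C_k,\omega_R)$ holds for every normal $R$.
\end{thm}

Here is the outline of the proof. On a log resolution modulo $p$, a divided Frobenius defines a hypercohomology class that lifts the obstruction $\kappa$ to lifting Frobenius. This gives one inclusion. The generators of $\sJ_k$ which do not come from lower degree are indexed by a $k$-th cohomology group of logarithmic forms, and the Deligne--Illusie decomposition \cite{DI} shows that all of them are traces of multiples of $\kappa^k$. For $k=0$ this is the argument of Hara \cite{Ha1} and Mehta--Srinivas \cite{MS}. Uniform bounds on local cohomology then allow us to pass to the ultraproduct.

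The modules $\sJ_k$ include the ideals $\sI_k(f^t)$ and, modulo torsion, the graded Hodge pieces of the intersection complex of a normal variety (Proposition \ref{hodge}). For hypersurfaces the result takes an elementary form, which we state here over $\Z$. As usual, $\mathfrak b^{[1/p]}$ is the smallest ideal $J$ with $\mathfrak b\subseteq J^{[p]}$.

\begin{thm}[Corollaries \ref{root} and \ref{minexp}]\label{1.2}
Let $0\ne f\in\Z[x_1,\dots,x_n]$ and $\delta(f)=(f(x_1^p,\dots,x_n^p)-f^p)/p$. Fix $k\ge0$ and $t\ge0$. For $p\gg0$, the reduction of $\sI_k(f^t)$ modulo $p$ is
\[
\Bigl(f^{\lceil tp\rceil}\bigl(\delta(f),f^p,(\partial_1f)^p,\dots,(\partial_nf)^p\bigr)^k\Bigr)^{[1/p]}.
\]
If the hypersurface $f=0$ is singular at the origin, then its minimal exponent there is
\[
\lim_{p\to\infty}\frac1p\max\bigl\{j\mid f^j\notin(p\cdot j!,\,x_1^p,\dots,x_n^p)\,\Z_{(p)}[x]\bigr\}.
\]
\end{thm}

If $j!$ is omitted, the last formula becomes the familiar one for the log canonical threshold. The ideals $\sI_k$ record only the graded pieces of the Hodge filtration. By lifting modulo $p^{k+1}$, we recover the Kashiwara--Malgrange filtration itself, and hence also Hodge ideals (Theorem \ref{V}).

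Several ideas are taken from earlier work. That divisibility of Frobenius determines the Hodge filtration is the principle of Mazur \cite{Ma}. It was developed for Higgs modules by Ogus and Vologodsky \cite{OV}, and for $\sD$-modules and certain mixed Hodge modules by Dodd \cite{Do}, whose work is the closest precedent of Theorem \ref{V}. Powers of $\delta(f)$ occur in the higher Hasse--Witt matrices of Beukers and Vlasenko \cite{BV}. The ideal in Theorem \ref{1.2} is a mixed characteristic Jacobian ideal as in \cite{HJ}. Kawakami--Witaszek \cite{KW} and Dirks--Witaszek \cite{DW} give other relations between Frobenius and Hodge-theoretic singularities. We are not aware of an earlier proof of Theorem \ref{1.1} for $k>0$, or of the formulas in Theorem \ref{1.2}.

\section{Ultraproducts}

This section fixes conventions; see \cite{Sc1} and \cite{Y1} for background. Let $\Bbbk_p$ be an algebraic closure of $\mathbb F_p$. We choose a non-principal ultrafilter on the set of primes and an isomorphism $\C\cong\ulim\Bbbk_p$. The phrase ``for almost all $p$'' refers to this ultrafilter. We write $\pi=\ulim p$, and $\pi^\epsilon=\ulim p^{e_p}$ for $\epsilon=\ulim e_p\in{}^*\mathbb N$.

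\begin{lem}
There are compatible ring homomorphisms $s_l\colon\C\to\ulim W_l(\Bbbk_p)$, $l\ge1$, such that $s_1$ is the chosen isomorphism.
\end{lem}
\begin{proof}
The map $\ulim W_{l+1}(\Bbbk_p)\to\ulim W_l(\Bbbk_p)$ is a surjection of $\Q$-algebras with square-zero kernel, and $\C$ is formally smooth over $\Q$.
\end{proof}

We fix such maps. A finite collection of schemes of finite type over $\C$, coherent sheaves and morphisms has a model over a finitely generated subring $\Gamma\subseteq\C$. As $\Gamma$ is finitely presented, $s_l|_\Gamma$ comes from homomorphisms $\Gamma\to W_l(\Bbbk_p)$, defined for almost all $p$. Base change attaches to each object $X$ its \emph{approximation} $X_p$ over $\Bbbk_p$, as in \cite{Sc1}, and a \emph{lift} $\wt X_p$ over $W_l(\Bbbk_p)$. We take $l=2$ unless we say otherwise.

A given non-zero element of $\Gamma$ becomes a unit for almost all $p$, so we may localize $\Gamma$ and apply generic freeness. Thus, for almost all $p$, the lifts are flat, and kernels, images and coherent cohomology commute with approximation and lifting. Integrality, normality, smoothness, simple normal crossings, canonical modules and divisorial sheaves are preserved as well. Two submodules of a finite module agree if and only if their approximations agree for almost all $p$. We use these standard facts without comment. The next statement involves infinitely many sheaves at once.

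\begin{prop}\label{uniform}
Let $B$ be a $\C$-algebra of finite type, $Y$ a projective $B$-scheme and $\mathcal F$ a coherent sheaf on $Y$.
\begin{enumerate}[\rm(i)]
\item If $\mathcal A$ is ample, there is $m_0$ such that, for almost all $p$, we have $H^i(Y_p,\mathcal F_p\otimes\mathcal A_p^m)=0$ for all $i>0$ and $m\ge m_0$.
\item Suppose that $\mathcal F$ is invertible and that $\ba\sO_Y=\sO_Y(-Z)$ is invertible for an ideal $\ba\subseteq B$. There is $m_0$ such that, for almost all $p$,
\[
H^0(Y_p,\mathcal F_p(-(m+m_0)Z_p))\subseteq\ba_p^mH^0(Y_p,\mathcal F_p)\quad\text{for all }m\ge0.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For (i), apply Serre vanishing and base change to a flat model. For (ii), the modules $\bigoplus_mH^i(\mathcal F(-mZ))$ on a model are finite over the Rees algebra of $\ba$. This gives the inclusion on the model. By generic freeness we may assume that all these modules are $\Gamma$-flat, and then they commute with base change.
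\end{proof}

\section{Non-standard hulls and Frobenius lifts}

From now on $(R,\m)$ is a normal local domain essentially of finite type over $\C$. We leave aside the trivial case of a field, so $d=\dim R\ge1$. The non-standard hull of $R$ is $R_\infty=\ulim R_p$, and $E=H^d_\m(\omega_R)$ is the injective hull of $R/\m$. The ultra-Frobenius $F^\epsilon\colon R\to R_\infty$ is given by $u\mapsto\ulim u_p^{p^{e_p}}$.

\begin{defn}
A \emph{frame} of $R$ consists of a smooth $\C$-domain $A$ with \'etale coordinates $x_1,\dots,x_n,y_1,\dots,y_r$, a prime ideal $P$ containing no $y_j$ such that $B=A/P$ is normal, and an isomorphism $R\cong B_\q$. We write $\xi_1,\dots,\xi_{n+r}$ for the derivations $\partial_{x_i}$ and $y_j\partial_{y_j}$, and put
\[
\Theta=\bigoplus_iB\xi_i,\qquad C_k=\Sym^k_B(P/P^2).
\]
The localization of $C_k$ at $\q$ is denoted by the same letter.
\end{defn}

Every $R$ has a frame, even one with $r=0$. We fix a frame, and allow ourselves to shrink $\Spec A$ around $\q$.

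A \emph{Frobenius lift} of $\wt A_p$ is an endomorphism $\phi$ which reduces to the absolute Frobenius, acts on $W_2(\Bbbk_p)$ by the Witt vector Frobenius, and is logarithmic along the $y_j$. Such lifts correspond to tuples $u\in A_p^{n+r}$ by
\[
\phi(x_i)=x_i^p+pu_i,\qquad\phi(y_j)=y_j^p(1+pu_{n+j}).
\]
Let $\phi_0$ be the lift with $u=0$. For $h\in P_p$, choose a lift $\wt h\in\wt P_p$ and define $\delta_\phi(h)\in B_p$ by the equation $\phi(\wt h)=p\,\delta_\phi(h)$ in $\wt B_p$. By flatness this does not depend on $\wt h$. The map $\delta_\phi$ is additive, and $\delta_\phi(ah)=a^p\delta_\phi(h)$. Hence it extends to a homomorphism of $B_p$-algebras
\[
\delta_\phi\colon\bigoplus_kC_{k,p}\to F_*B_p,
\]
which in degree zero is the Frobenius map. As $(\phi-\phi_0)/p$ is a derivation,
\begin{equation}\label{eq:change}
\delta_\phi(h)=\delta_{\phi_0}(h)+\sum_iu_i\,\xi_i(h)^p\qquad(h\in P_p).
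\end{equation}

\begin{defn}
Let $\phi=(\phi_p)$ be a family of Frobenius lifts and $\epsilon=\ulim e_p\ge1$. The associated \emph{divided ultra-Frobenius} is the $R$-linear map
\[
F^\epsilon_\phi\colon C_k\to F^\epsilon_*R_\infty,\qquad h\mapsto\ulim\delta_{\phi_p}(h_p)^{p^{e_p-1}}.
\]
\end{defn}

For $k=0$ this is $F^\epsilon$. We shall also need two facts on local cohomology.

\begin{lem}\label{lc}
Let $w_1,\dots,w_d$ be a system of parameters of $R$ and $w=w_1\cdots w_d$.
\begin{enumerate}[\rm(i)]
\item Let $I\ne0$ be a fractional ideal. There is $0\ne c_1\in R$ with the following property for almost all $p$: if $N\ge1$, $u\in I_p$ and $[u/w^N]=0$ in $H^d_{\m_p}(I_p)$, then $c_1u\in(w_1^N,\dots,w_d^N)I_p$.
\item For $u\in\omega_R$, the class $[u/w]\in E$ vanishes if and only if $[u_p/w_p]$ vanishes for almost all $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) After scaling, $bR\subseteq I\subseteq R$ for some $b\ne0$, so we may assume $I=R$. Adjoin to the $w_i$ lifts of a transcendence basis of $R/\m$. These elements generate a polynomial ring $S$, and by Zariski's main theorem $R$ is a localization of a finite extension domain $B'$ of $S$. Choose a free $S$-submodule $B''\subseteq B'$ and $c_1\ne0$ with $c_1B'\subseteq B''$. This situation persists for almost all $p$. Clearing denominators, we may assume that $u\in B'_p$ and $w^ju\in(w_1^{N+j},\dots,w_d^{N+j})B_p'$ for some $j$. Multiply by $c_1$. As $B''_p$ is free over the polynomial ring $S_p$, we get $c_1u\in(w_1^N,\dots,w_d^N)B''_p$.

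(ii) Let $\omega^\bullet$ be the dualizing complex with $H^0(\omega^\bullet)=\omega_R$, and let $K^\bullet$ be the cohomological Koszul complex of the $w_i$. Since $\mathbf R\Gamma_\m(\omega^\bullet)=E[-d]$, the map
\[
H^d(K^\bullet\otimes\omega^\bullet)=\bigl(0:_E(w_1,\dots,w_d)\bigr)\to E
\]
is injective. Thus $[u/w]=0$ exactly when $u$ has zero image in this finite module. The same holds for $R_p$. The finite module commutes with approximation, because $\omega^\bullet$ is computed from a finite projective resolution of $B$ over $A$.
\end{proof}

\section{Higher multiplier modules and test modules}

We now define the geometric side of Theorem \ref{1.1} and compute its approximations.

\begin{notation}\label{nota}
Let $X=\Spec B$. Fix a $\Q$-Cartier Weil divisor $D$ on $X$, a non-zero ideal $\ba\subseteq B$ and a real number $t\ge0$. Shrinking $X$, we assume that a positive multiple of $D$ is principal.

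A \emph{log resolution} is a projective birational morphism $\mu\colon Y\to X$, with $Y$ smooth and $\ba\sO_Y=\sO_Y(-Z)$ invertible, together with a reduced simple normal crossing divisor $G$. We require $G$ to contain the exceptional locus and the supports of $Z$, of $\mu^*D$, of each $\dv_Y(y_j)$, and of an effective divisor $G'$ with $-G'$ ample. These exist by Hironaka's theorem. We put
\[
T=T_Y(-\log G),\qquad\Delta_0=\mu^*D+tZ,\qquad\sL=\omega_Y(-\lfloor\Delta_0\rfloor).
\]
\end{notation}

The differential of $Y\to\Spec A$ gives a map
\[
\theta\colon T\to\Theta\otimes_B\sO_Y,\qquad v\mapsto\sum_iv(x_i)\xi_i+\sum_j\frac{v(y_j)}{y_j}\xi_{n+j}.
\]
Let $\sS=\bigwedge T\otimes_B\Sym\Theta$ be its Koszul algebra, with $T$ in degree $-1$. It is the direct sum of the complexes
\[
\sS_k=\Bigl[\,\textstyle\bigwedge^kT\to\bigwedge^{k-1}T\otimes\Theta\to\dots\to\sO_Y\otimes\Sym^k\Theta\,\Bigr]
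\]
in degrees $-k,\dots,0$. The pairing $(\xi,h)\mapsto\xi(h)$ between $\Theta$ and $P/P^2$ kills the image of $\theta$. It therefore induces a map of complexes $\sS_k\otimes C_k\to\sO_Y$, which we normalize by $\xi^k\otimes h_1\cdots h_k\mapsto\prod_i\xi(h_i)$. As $H^0(Y,\sL)\subseteq\omega_B(-D)$, we obtain
\[
\rho\colon\sG_k:=\HH^0(Y,\sL\otimes\sS_k)\to\Hom_B(C_k,\omega_B(-D)).
\]
On $Y\setminus G$ the complex $\sS_k$ resolves the $k$-th symmetric power of the normal bundle. So $\rho$ is generically bijective, and its kernel is the torsion submodule.

\begin{defn}
The \emph{$k$-th multiplier module} $\sJ_k(\omega,D,\ba^t)$ is the image of $\rho$. We use the same notation for its localization at $\q$. If $R$ is $\Q$-Gorenstein, we set
\[
\sJ_k(R,\ba^t)=\sJ_k(\omega,K_X,\ba^t)\subseteq\Hom_R(C_k,R).
\]
\end{defn}

Clearly $\sJ_0(R,\ba^t)$ is the multiplier ideal. Independence of the log resolution is part of Theorem \ref{approx}.

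For an integer $j$, let $M(j)=H^0(Y,\omega_Y(-\lfloor j\mu^*D\rfloor))$. This is an ordinary multiplier module, so it is independent of $Y$. Up to multiplication by rational functions, there are only finitely many inclusions $M(j)\subseteq\omega_B(-jD)$. Hence they can be approximated simultaneously, and there is $0\ne c_0\in B$ with
\begin{equation}\label{eq:c0}
c_0\,\omega_B(-jD)\subseteq M(j)\quad\text{for all }j.
\end{equation}
In characteristic $p$, we write $\Tr$ for the trace of Frobenius on rational top forms.

\begin{defn}
Let $0\ne c\in B$, $e\ge1$ and $q=p^e$. The \emph{test module} $\sT^e_{k,p}(c)$ is the $B_p$-submodule of $\Hom(C_{k,p},\omega_{B_p}(-D_p))$ generated by the maps
\[
h\mapsto\Tr^e\bigl(g\,\delta_\phi(h)^{q/p}\bigr),
\]
where $g\in c_p\ba_p^{\lceil tq\rceil}M(q)_p$ and $\phi$ runs through the Frobenius lifts of $\wt A_p$.
\end{defn}

Until the end of the section we work with approximations for almost all $p$, and usually omit the subscript $p$. Cover $\wt Y$ by affine open sets $U_\alpha$ carrying Frobenius lifts $\phi_\alpha$ that are logarithmic along $\wt G$. The derivations $(\phi_\beta-\phi_\alpha)/p$ form a cocycle $(h_{\alpha\beta})$ with values in $F^*T$. Let $\kappa\in H^1(Y,F^*T)$ be its class.

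\begin{lem}\label{gamma}
Each Frobenius lift $\phi$ of $\wt A$ determines a class $\gamma_\phi\in\HH^0(Y,F^*\sS_1)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The projection $\sS_j\to\bigwedge^jT[j]$ sends $\gamma_\phi^j$ to $\pm\kappa^j$.
\item The pairing of $\gamma_\phi^k$ with $F^*h$, for $h\in C_k$, is $\delta_\phi(h)$.
\item If $\phi$ corresponds to $u$, then $\gamma_\phi=\gamma_{\phi_0}+\sum_iu_iF^*\xi_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\iota\colon\wt A\to\sO_{\wt Y}$ be the structure map. The homomorphisms $\iota\phi$ and $\phi_\alpha\iota$ agree modulo $p$, so $v_\alpha=(\iota\phi-\phi_\alpha\iota)/p$ is a derivation $A\to F_*\sO_{U_\alpha}$. Locally $\iota(y_j)$ is a unit times a monomial in the equations of $\wt G$. Hence $v_\alpha(y_j)$ is divisible by $y_j^p$, and $v_\alpha$ is a section of $F^*(\Theta\otimes\sO_Y)$. Since $v_\alpha-v_\beta=\theta(h_{\alpha\beta})$, the pair $(v_\alpha,h_{\alpha\beta})$ defines a class $\gamma_\phi$.

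Property (iii) is immediate. For $h\in P$ we have $\iota(\wt h)=0$, so $v_\alpha(h)=\delta_\phi(h)$. This gives (ii). The projection in (i) is the homomorphism of differential graded algebras $\sS\to\sS/\Theta\sS$, and it sends $\gamma_\phi$ to $\pm\kappa$.
\end{proof}

For $g\in H^0(Y,\omega_Y(-p\lfloor\Delta_0\rfloor))$, the projection formula and the trace map $F_*\omega_Y(-p\lfloor\Delta_0\rfloor)\to\sL$ give a class $\Tr(g\gamma_\phi^k)\in\sG_k$. By Lemma \ref{gamma}(ii),
\begin{equation}\label{eq:rho}
\rho\bigl(\Tr(g\gamma_\phi^k)\bigr)(h)=\Tr(g\,\delta_\phi(h)).
\end{equation}
Note also that for every power $q$ of $p$,
\begin{equation}\label{eq:sub}
\ba^{\lceil tq\rceil}M(q)\subseteq H^0(Y,\omega_Y(-\lfloor q\Delta_0\rfloor))\subseteq H^0(Y,\omega_Y(-q\lfloor\Delta_0\rfloor)).
\end{equation}
The sum $\sG=\bigoplus_j\sG_j$ is a graded $\Sym\Theta$-module. The next result produces its generators.

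\begin{prop}\label{surj}
Let $0\ne c\in B$, and suppose that $\dv_Y(c)$ is supported on $G$. For almost all $p$, the following map is surjective:
\[
c\,\ba^{\lceil tp\rceil}M(p)\to\bigoplus_{j\ge0}\sG_j/\Theta\sG_{j-1},\qquad g\mapsto\bigl(\Tr(g\gamma_{\phi_0}^j)\bigr)_j.
\]
\end{prop}
\begin{proof}
Choose rational numbers $t'>t$ and $s>0$ such that
\[
\Delta=\mu^*D+t'Z+s(G'+\dv_Y(c))
\]
satisfies $\lfloor\Delta\rfloor=\lfloor\Delta_0\rfloor$. The $\Q$-divisor $-\Delta$ is ample and supported on $G$. Put $\sL'=\omega_Y(-\lfloor p\Delta\rfloor)$. For any fixed $m_0$ and large $p$,
\[
\lfloor p\Delta\rfloor\ge\lfloor p\mu^*D\rfloor+(\lceil tp\rceil+m_0)Z+\dv_Y(c).
\]
Apply Proposition \ref{uniform} for each residue of $p$ modulo a sufficiently divisible fixed integer. We find that, for almost all $p$,
\begin{equation}\label{eq:serre}
H^0(Y,\sL')\subseteq c\,\ba^{\lceil tp\rceil}M(p),\qquad H^i(Y,\textstyle\bigwedge^jT\otimes\sL')=0\quad(i>0,\ j\ge0).
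\end{equation}

We use two known results. First, since $(Y,G)$ lifts modulo $p^2$ and $p>\dim Y$, there is an isomorphism in the derived category
\[
\bigoplus_j\Omega^j_Y(\log G)[-j]\xrightarrow{\ \sim\ }F_*\Omega^\bullet_Y(\log G)
\]
by \cite[2.1 and 4.2.3]{DI}; see also \cite[\S10]{EV}. Its component for $j=1$ is given by the \v Cech cocycle $(h_{\alpha\beta},d\phi_\alpha/p)$, and the other components are the antisymmetrized powers of this one. The projection $F_*\Omega^\bullet_Y(\log G)\to F_*\sO_Y$ is multiplicative. Hence its composite with the $j$-th component is a non-zero constant multiple of
\[
\kappa^j\in H^j(Y,F^*\textstyle\bigwedge^jT)=\operatorname{Ext}^j(\Omega^j_Y(\log G),F_*\sO_Y).
\]
Second, if $0\le G_0\le(p-1)G$, the inclusion of $F_*\Omega^\bullet_Y(\log G)$ in $F_*(\Omega^\bullet_Y(\log G)(G_0))$ is a quasi-isomorphism \cite[Lemma 3.3]{Ha1}.

Take $G_0=\lfloor p\Delta\rfloor-p\lfloor\Delta\rfloor$ and apply $\mathcal Hom(-,\sL)$. By duality for Frobenius we get a complex $\mathcal C$, with $\mathcal C^{-j}=F_*(\bigwedge^jT\otimes\sL')$, and an isomorphism
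\[
\mathcal C\cong\bigoplus_j\textstyle\bigwedge^jT\otimes\sL\,[j].
\]
By \eqref{eq:serre}, $\HH^i(Y,\mathcal C)=0$ for $i>0$, and $H^0(Y,\mathcal C^0)\to\HH^0(Y,\mathcal C)$ is surjective. The inclusion $\mathcal C^0\to\mathcal C$ is dual to the projection considered above. Therefore
\begin{equation}\label{eq:AN}
H^i(Y,\textstyle\bigwedge^jT\otimes\sL)=0\quad\text{for }i>j,
\end{equation}
and the following map is surjective:
\begin{equation}\label{eq:onto}
H^0(Y,\sL')\to\bigoplus_jH^j(Y,\textstyle\bigwedge^jT\otimes\sL),\qquad g\mapsto(\Tr(g\kappa^j))_j.
\end{equation}

Finally, let $\sS^{(i)}=\sS/(\xi_1,\dots,\xi_i)$. Its term in degree $-j$ is a sum of copies of $\bigwedge^jT$, so $\HH^1(Y,\sL\otimes\sS^{(i)})=0$ by \eqref{eq:AN}. The exact sequences
\[
0\to\sS^{(i-1)}\xrightarrow{\ \xi_i\ }\sS^{(i-1)}\to\sS^{(i)}\to0
\]
show by induction that $\HH^0(Y,\sL\otimes\sS^{(i)})=\sG/(\xi_1,\dots,\xi_i)\sG$. For $i=n+r$ this reads
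\[
\sG_j/\Theta\sG_{j-1}=H^j(Y,\textstyle\bigwedge^jT\otimes\sL).
\]
The assertion follows from Lemma \ref{gamma}(i), \eqref{eq:serre} and \eqref{eq:onto}.
\end{proof}

\begin{thm}\label{approx}
The module $\sJ_k=\sJ_k(\omega,D,\ba^t)$ does not depend on the log resolution. Given $k\ge0$ and $0\ne c\in B$, for almost all $p$ we have
\[
\sT^e_{k,p}(1)\subseteq\sJ_{k,p}=\sT^1_{k,p}(c)\qquad\text{for all }e\ge1.
\]
\end{thm}
\begin{proof}
Fix a log resolution. If $g\in\ba^{\lceil tq\rceil}M(q)$, then $g'=\Tr^{e-1}(g)$ is a section of $\omega_Y(-p\lfloor\Delta_0\rfloor)$ by \eqref{eq:sub}. Moreover $\Tr^e(g\delta_\phi(h)^{q/p})=\Tr(g'\delta_\phi(h))$. So the first inclusion follows from \eqref{eq:rho}.

Suppose that $\dv_Y(c)$ is supported on $G$. By Proposition \ref{surj} and induction on $k$, the module $\sG_k$ is generated by the classes
\[
\xi^\beta\Tr(g\gamma_{\phi_0}^j)=\Tr(g\,\gamma_{\phi_0}^jF^*\xi^\beta),\qquad j+|\beta|=k,\quad g\in c\,\ba^{\lceil tp\rceil}M(p).
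\]
Since $k<p$, the monomials of degree at most $k$ are linearly independent as functions on $\mathbb F_p^{n+r}$, and the multinomial coefficients are non-zero. By Lemma \ref{gamma}(iii), each $\gamma_{\phi_0}^jF^*\xi^\beta$ is therefore an $\mathbb F_p$-linear combination of classes $\gamma_\phi^k$. With \eqref{eq:rho}, this proves $\sJ_{k,p}=\sT^1_{k,p}(c)$.

The choice $c=1$ is allowed for every log resolution, and $\sT^1_{k,p}(1)$ does not involve the resolution. This proves independence. For a general $c$ we may now choose a resolution such that $G$ contains the support of $\dv_Y(c)$.
\end{proof}

\section{Higher ultra-test modules}

We keep Notation \ref{nota}, and put
\[
I=R(D),\qquad H=H^d_\m(I),\qquad Q_k=\Hom_R(C_k,\omega_R(-D))=\Hom_R(C_k\otimes I,\omega_R).
\]
By local duality, the natural pairing with values in $E$ identifies $C_k\otimes H=H^d_\m(C_k\otimes I)$ with the Matlis dual of $Q_k$. We write $\ba^{\lceil t\pi^\epsilon\rceil}=\ulim\ba_p^{\lceil tp^{e_p}\rceil}R_p$.

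\begin{defn}
The \emph{$k$-th ultra-tight closure of zero} is
\[
\cl^k_{\rm u}(0)=\bigcup_{c\ne0}\ \bigcap_{\epsilon,\phi,a}\Ker\bigl(C_k\otimes H\to F^\epsilon_*R_\infty\otimes H;\ h\otimes\eta\mapsto caF^\epsilon_\phi(h)\otimes\eta\bigr).
\]
Here $c\in R$, $\epsilon\ge1$, $\phi$ is any family of Frobenius lifts, and $a\in\ba^{\lceil t\pi^\epsilon\rceil}$. The \emph{$k$-th ultra-test module} $\tau^k_{\rm u}(\omega,D,\ba^t)$ is the annihilator of $\cl^k_{\rm u}(0)$ in $Q_k$. If $R$ is $\Q$-Gorenstein, we set $\tau^k_{\rm u}(R,\ba^t)=\tau^k_{\rm u}(\omega,K_X,\ba^t)$.
\end{defn}

\begin{rem}
For $k=0$ and $D=K_X$ we have $H=E$, and $\tau^0_{\rm u}(R,\ba^t)$ is the ultra-test ideal of \cite{Y1}. Allowing $\epsilon=0$ there changes nothing, because $c$ can be multiplied by a non-zero element that kills $\eta$.
\end{rem}

\begin{thm}\label{main}
For every $k\ge0$, the module $\cl^k_{\rm u}(0)$ is the annihilator of $\sJ_k(\omega,D,\ba^t)$ in $C_k\otimes H$. Consequently,
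\[
\tau^k_{\rm u}(\omega,D,\ba^t)=\sJ_k(\omega,D,\ba^t).
\]
\end{thm}
\begin{proof}
The second assertion follows from the first by Matlis duality. Let $\eta\in C_k\otimes H$. Write $\eta=[z/w]$, where $z\in C_k\otimes I$ and $w$ is the product of a system of parameters $w_1,\dots,w_d$. Since $I$ is free in codimension one, we may assume that $w_1,w_2\in II^{-1}$ if $d\ge2$. By Lemma \ref{lc}(ii), applied to generators of $\sJ_k$,
\begin{equation}\label{eq:transfer}
\sJ_k\eta=0\iff\sJ_{k,p}\eta_p=0\text{ for almost all }p.
\end{equation}
We also have
\begin{equation}\label{eq:lim}
F^\epsilon_*R_\infty\otimes H=\varinjlim_N\ \ulim\bigl(F^{e_p}_*R_p\otimes I_p/(w_1^N,\dots,w_d^N)I_p\bigr),
\end{equation}
where $N$ runs through the ordinary positive integers.

Suppose that $\eta\in\cl^k_{\rm u}(0)$, with multiplier $c$. We may assume $c\in B$. We claim that, for almost all $p$, the image of $\eta_p$ under
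\[
c_pa\,\delta_\phi\otimes1\colon C_{k,p}\otimes H^d_{\m_p}(I_p)\to F_*R_p\otimes H^d_{\m_p}(I_p)
\]
is zero for every $\phi$ and every $a\in\ba_p^{\lceil tp\rceil}$. Otherwise, choose a counterexample for almost all $p$ and take the ultraproduct. By \eqref{eq:lim}, this contradicts the choice of $c$, with $\epsilon=1$. Each $g\in M(p)_p$ gives a map
\[
F_*R_p\otimes I_p\to\omega_{R_p},\qquad b\otimes u\mapsto\Tr(gbu^p).
\]
Composing with these maps, we see that $\sT^1_{k,p}(c)$ kills $\eta_p$. Theorem \ref{approx} and \eqref{eq:transfer} give $\sJ_k\eta=0$.

Conversely, suppose that $\sJ_k\eta=0$. Take $c_0$ as in \eqref{eq:c0}. There are only finitely many isomorphism classes among the modules $R(jD)$, so a single $c_1$ satisfies Lemma \ref{lc}(i) for all of them. We show that $c=c_0c_1$ is a multiplier for $\eta$. The following argument applies, for almost all $p$, to all $q=p^e$ with $e\ge1$, all $\phi$ and all $a\in\ba_p^{\lceil tq\rceil}R_p$. We omit the subscript $p$.

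Let $z'\in F^e_*R\otimes I$ be the image of $z$ under $h\otimes u\mapsto a\delta_\phi(h)^{q/p}\otimes u$. Regard $F^e_*R\otimes I$ as an $R$-module by ordinary multiplication on the left factor, and consider
\[
\psi\colon F^e_*R\otimes I\to R(qD),\qquad b\otimes u\mapsto bu^q.
\]
Put $\zeta=[\psi(z')/w^q]\in H^d_\m(R(qD))$. By Theorem \ref{approx} and \eqref{eq:transfer}, $\sT^e_k(1)$ kills $\eta$. Hence $\Tr^e(g\zeta)=0$ in $E$ for all $g\in M(q)R$. The map $\Tr^e\colon F^e_*E\to E$ is the evaluation $\Hom_R(F^e_*R,E)\to E$ at $1$, so its kernel contains no non-zero $F^e_*R$-submodule. Thus $M(q)\zeta=0$. By \eqref{eq:c0} and local duality, $c_0\zeta=0$. Lemma \ref{lc}(i) now gives
\[
\psi(cz')=\sum_iw_i^qm_i\quad\text{with }m_i\in R(qD).
\]

It remains to remove $\psi$, which we do by a device going back to Williams \cite{Wi}. If $d=1$, then $\psi$ is bijective. If $d\ge2$ and $i\in\{1,2\}$, write $w_i=\sum_lu_lv_l$ with $u_l\in I$ and $v_l\in I^{-1}$. Both composites of $\psi$ with the map $m\mapsto\sum_lv_l^qm\otimes u_l$ are multiplication by $w_i^q$. So $w_1^q$ and $w_2^q$ kill the kernel and the cokernel of $\psi$. For each $i\le d$ we can therefore choose $n_i$ with $\psi(n_i)=(w/w_i)^qm_i$. Then $w^qcz'-\sum_iw_i^{2q}n_i\in\Ker\psi$. In every case we obtain
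\[
w^{2q}cz'\in(w_1^{3q},\dots,w_d^{3q})(F^e_*R\otimes I).
\]
Thus the image of $\eta$ vanishes at the stage $N=3$ of \eqref{eq:lim}, for all $\epsilon$, $\phi$ and $a$. Hence $\eta\in\cl^k_{\rm u}(0)$.
\end{proof}

\begin{cor}\label{main1}
For every $k\ge0$ we have $\tau^k_{\rm u}(\omega,0,\ba^t)=\sJ_k(\omega,0,\ba^t)$. If $R$ is $\Q$-Gorenstein, then also
\[
\tau^k_{\rm u}(R,\ba^t)=\sJ_k(R,\ba^t).
\]
In particular, these modules depend neither on the ultrafilter nor on the maps $s_l$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} with $D=0$ and with $D=K_X$.
\end{proof}

\section{Hodge filtrations}

So far we have used no Hodge theory. In this section we use Saito's theory to identify the modules $\sJ_k$, and derive the applications.

\begin{notation}\label{graph}
Let $B$ be a smooth $\C$-domain with \'etale coordinates $x_1,\dots,x_n$, and let $0\ne f\in B$. The \emph{graph frame} is $A=B[y]$, $P=(y-f)$, with $r=1$. We take $\ba=(f)$ and $D=0$. The generators $(y-f)^k$ and $dx_1\wedge\dots\wedge dx_n$ identify $\Hom(C_k,\omega_B)$ with $B$.

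Let $\sB_f=\bigoplus_{j\ge0}B\partial_y^j$ be the $\sD$-module of the graph, so that
\[
\partial_{x_i}\cdot b\partial_y^j=\partial_i(b)\partial_y^j-b\,\partial_i(f)\partial_y^{j+1},\qquad y\cdot b\partial_y^j=bf\partial_y^j-jb\partial_y^{j-1}.
\]
Put $F_k\sB_f=\bigoplus_{j\le k}B\partial_y^j$. Let $V$ be the decreasing Kashiwara--Malgrange filtration, with $\partial_yy-\beta$ nilpotent on $\gr_V^\beta$. The \emph{higher multiplier ideal} $\sI_k(f^t)$ consists of the coefficients of $\partial_y^k$ in the elements of $F_kV^{>t}\sB_f$. It is written $\sI_{k,<-t}$ in \cite{SY}.
\end{notation}

Let $\sD_A$ be the ring generated by $A$ and the $\xi_i$, and let $\sD_Y^{\log}$ be the sheaf of rings generated by $\sO_Y$ and $T$. A right $\sD_Y^{\log}$-module $\sM$ has a Spencer complex
\[
\Sp(\sM)=\sM\otimes\textstyle\bigwedge^{-\bullet}T\otimes(\sO_Y\otimes_A\sD_A).
\]
We filter $\Sp(\sL)$ by order, counting $T$ with order one. Up to signs, $\gr^F_k\Sp(\sL)=\sL\otimes\sS_k$. The following proposition is an application of Saito's direct image theorem of a standard kind; compare \cite{BS} and \cite{CM}.

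\begin{prop}\label{hodge}
\begin{enumerate}[\rm(i)]
\item In the graph frame, choose a log resolution with $G=\operatorname{Supp}Z$. Then
\[
\HH^0(Y,F_k\Sp(\sL))=\omega_B\otimes F_kV^{>t}\sB_f,
\]
and $\rho$ maps $\sG_k$ isomorphically onto $\sI_k(f^t)$.
\item Consider any frame with $r=0$, and let $\ba=B$ and $D=0$. Let $\mathrm{IC}_X$ be the right $\sD$-module on $\Spec A$ underlying the intersection complex of $X$, with Hodge filtration starting at $F_0$. Then $\sJ_k$ is the quotient of $\gr^F_k\mathrm{IC}_X$ by its $B$-torsion.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $f'=f\circ\mu$. Form the Spencer complex $\Sp'$ of $\sL$ in the same way for the graph $Y\to Y\times\mathbb A^1$ of $f'$. Its terms are locally free right $\sD_Y$-modules, and $\Sp(\sL)=\Sp'\otimes_{\sD_Y}\mu^*\sD_X$. There is a natural augmentation $\Sp'\to\omega_Y\otimes\sB_{f'}$. Since $f'$ has normal crossings, $V^{>t}\sB_{f'}$ is generated over $\sD_Y[y\partial_y]$ by $\sO_Y(-\lfloor tZ\rfloor)$; see \cite[3.4]{Sa2} and \cite[\S2]{BS}. So the image of the augmentation is $\omega_Y\otimes V^{>t}\sB_{f'}$.

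We check that this is a filtered resolution. That is clear off $G$. Near a point of $G$, choose \'etale coordinates with $f'=z_1^{a_1}\cdots z_l^{a_l}$, where all $a_i>0$. Let $\zeta_i$ and $s$ be the symbols of $\partial_{z_i}$ and $y\partial_y$. Then $\gr^F\Sp'$ is the Koszul complex over $\sO_Y[\zeta,s]$ of
\[
z_i\zeta_i+a_is\quad(i\le l),\qquad\zeta_i\quad(i>l).
\]
The common zero locus has dimension $n+1$ over $Y\setminus G$ and dimension $n$ over $G$. Hence these $n$ elements form a regular sequence, and the Cohen--Macaulay quotient has no $\sO_Y$-torsion. It therefore injects into $\gr^F\sB_{f'}$, as it does off $G$. This proves that $\Sp'$ is a filtered resolution of $\omega_Y\otimes V^{>t}\sB_{f'}$, with the filtration induced from $\sB_{f'}$.

By \cite[3.3.17 and 5.3.1]{Sa1}, the direct image of $(\sB_{f'},F,V)$ under the projective morphism $\mu\times\mathrm{id}$ is bistrict, and it induces the Hodge and Kashiwara--Malgrange filtrations on the cohomology modules. These modules consist of $\sB_f$ in degree zero and of summands supported on $y=0$. On the latter, $V^{>0}=0$. This gives the first equality, and strictness gives $\sG_k=\omega_B\otimes\gr^F_kV^{>t}\sB_f$. Over $f\ne0$, the map $\rho$ sends $b\partial_y^k$ to $\pm b$. Hence it does so everywhere.

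(ii) Here $\sL=\omega_Y$. The complex $\Omega_Y^\bullet(\log G)(-G)\otimes\sD_Y$ is a filtered resolution of the extension by zero of the constant Hodge module on $Y\setminus G$ \cite[3.11]{Sa2}. So $\Sp(\sL)$ computes the direct image of this mixed Hodge module on $\Spec A$. That direct image is strict \cite[2.14]{Sa2}, so $\sG$ is the graded module of its zeroth cohomology. This cohomology surjects strictly onto $\mathrm{IC}_X$, with kernel supported on a proper closed subset of $X$. Thus $\sG_k\to\gr^F_k\mathrm{IC}_X$ is surjective with torsion kernel.
\end{proof}

For the rest of the paper we use Notation \ref{graph}. Let $\phi_0$ be the Frobenius lift of $\wt B_p$ with $\phi_0(x_i)=x_i^p$, and put
\[
\delta(f)=\frac{\phi_0(\wt f)-\wt f^{\,p}}p,\qquad\bj_p=\bigl(\delta(f),f^p,(\partial_1f)^p,\dots,(\partial_nf)^p\bigr)\subseteq B_p.
\]

\begin{cor}\label{root}
For every local ring $R$ of $B$, we have $\tau^k_{\rm u}(R,f^t)=\sI_k(f^t)R$. Moreover, for almost all $p$,
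\[
\sI_k(f^t)_p=\bigl(f^{\lceil tp\rceil}\bj_p^k\bigr)^{[1/p]}.
\]
\end{cor}
\begin{proof}
The first statement combines Theorem \ref{main} and Proposition \ref{hodge}(i). By \eqref{eq:change},
\[
\delta_\phi(y-f)=-\delta(f)-\sum_{i\le n}u_i(\partial_if)^p+u_{n+1}f^p.
\]
For $k<p$, the $k$-th powers of these elements generate $\bj_p^k$. We have $M(p)=\omega_B$, and the image of an ideal $\mathfrak b$ under $\Tr$ is $\mathfrak b^{[1/p]}$. So the second statement is the equality $\sJ_{k,p}=\sT^1_{k,p}(1)$ of Theorem \ref{approx}.
\end{proof}

For $f\in\Z[x]$ the ultrafilter is arbitrary, so the last formula holds for all but finitely many $p$. The minimal exponent $\wt\alpha$ of $f$ at a singular point is minus the largest root of $b_f(s)/(s+1)$, where $b_f$ is the local Bernstein--Sato polynomial. By a theorem of Saito \cite{Sa3} (see also \cite{MP}, \cite{SY}), for $0\le t<1$ we have $\wt\alpha>k+t$ if and only if $\sI_k(f^t)$ is trivial at that point.

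\begin{cor}\label{minexp}
Let $0\ne f\in\Z[x_1,\dots,x_n]$ define a hypersurface that is singular at the origin, with minimal exponent $\wt\alpha$ there. Fix $k\ge0$ and $0\le t<1$. For $p\gg0$,
\[
\wt\alpha>k+t\iff f^{\lceil tp\rceil}\delta(f)^k\notin(p,x_1^p,\dots,x_n^p).
\]
If $\nu(p)$ is the largest $j$ with $f^j\notin(p\cdot j!,x_1^p,\dots,x_n^p)\Z_{(p)}[x]$, then $\nu(p)/p\to\wt\alpha$.
\end{cor}
\begin{proof}
All the listed generators of $\bj_p$ other than $\delta(f)$ lie in $(x_1^p,\dots,x_n^p)$. So the equivalence follows from Corollary \ref{root}.

Let $p>n$, and work in the torsion-free ring $\Z_{(p)}[x]/(x_1^p,\dots,x_n^p)$. There $f^{np}=0$ and $f^p=-p\,\delta(f)$. Let $j=kp+m$ with $k<n$ and $0\le m<p$. Then $j!$ is $p^k$ times a unit, so the condition on $j$ says that $f^m\delta(f)^k$ is not divisible by $p$. Taking $m=\lceil tp\rceil$ with $k+t<\wt\alpha$, we get $\liminf\nu(p)/p\ge\wt\alpha$. If $j\ge\wt\alpha p$, then $t=\max\{0,\wt\alpha-k\}$ satisfies $t<1$ and $\lceil tp\rceil\le m$. Only finitely many pairs $(k,t)$ arise in this way, so the condition fails for all such $j$ once $p\gg0$. Hence $\nu(p)<\wt\alpha p$.
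\end{proof}

For example, if $f=x_1^2+\dots+x_n^2$ and $p$ is odd, then $f^j/j!=\sum_{|a|=j}x^{2a}/a!$. This gives $\nu(p)=n(p-1)/2$, and the limit is the known value $n/2$.

We finish by passing from graded pieces to the filtration itself. Fix $k\ge1$, and let lifts now be taken over $W_{k+1}(\Bbbk_p)$. Write $\Tr_\phi$ for the Grothendieck trace of a Frobenius lift $\phi$ on top forms. For $g\in\wt B_p$, put
\[
\Psi(g)=\sum_{j=0}^k\frac1{j!}\Tr_{\phi_0}\bigl(g\,(\phi_0(f)-f^p)^j\bigr)\,\partial_y^j\in\wt B_p[\partial_y].
\]
Let $N_p$ be the smallest $\wt B_p$-submodule of $\wt B_p[\partial_y]$ that contains $\Psi(f^{\lceil tp\rceil}\wt B_p)$ and is stable under the operators $p\,\partial_{x_i}$ and $p\,y\partial_y$.

\begin{thm}\label{V}
Let $\wt V_j$ be the lift of $F_jV^{>t}\sB_f$. For almost all $p$,
\[
N_p=\sum_{j=0}^kp^j\wt V_j.
\]
In particular, an element $v\in F_k\sB_f$ lies in $V^{>t}\sB_f$ if and only if $\pi^kv\in\ulim N_p$.
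\end{thm}
\begin{proof}
The last assertion follows from the first, because $F_k\wt{\sB}_f/\wt V_k$ is flat. Denote the sum on the right by $N'$. We use the resolution of Proposition \ref{hodge}(i). On the lifts, $\sD_A$ and $\sD_Y^{\log}$ denote the enveloping algebras of logarithmic vector fields, without divided powers.

\emph{Step 1: $\Psi(g)\in\wt V_k$ for $g\in f^{\lceil tp\rceil}\wt B$.} Recall that two logarithmic morphisms which agree modulo $p$ give canonically isomorphic pullbacks of a module with integrable logarithmic connection. The isomorphism is given by Taylor's formula, and is functorial and transitive \cite[\S6]{Ka}. As $p>k+1$, only the terms of order at most $k$ are non-zero, so no convergence condition is needed.

Choose logarithmic Frobenius lifts $\phi_\alpha$ on an affine cover $(U_\alpha)$ of $\wt Y$. Put $\sL''=\omega_{\wt Y}(-p\lfloor tZ\rfloor)$. The Taylor isomorphisms glue the modules $\sL''\otimes\phi_\alpha^*\sD_Y^{\log}$ to a locally free right $\sD^{\log}_Y$-module $\sM$. The maps $m\otimes Q\mapsto\Tr_{\phi_\alpha}(m)Q$ glue to a homomorphism $\sM\to\sL$. Indeed, this can be checked off $G$, where in \'etale coordinates $z$ it is the identity
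\[
\Tr_{\phi'}(m)=\sum_\beta\Tr_\phi\Bigl(m\,\frac{(\phi'(z)-\phi(z))^\beta}{\beta!}\Bigr)\cdot\partial_z^\beta
\]
for two lifts $\phi,\phi'$; see \cite[\S2.4]{Be}. One obtains the identity by writing the trace as the residue along the graph of $\phi'$ and expanding the denominators in powers of the nilpotent elements $\phi'(z_i)-\phi(z_i)$.

Let $\iota\colon\wt Y\to\Spec\wt A$ be the natural morphism, and extend $\phi_0$ by $y\mapsto y^p$. Since $\sM$ is locally free, $\Sp(\sM)$ is a resolution of $\sM\otimes_{\sD_Y^{\log}}\iota^*\sD_A$. On $U_\alpha$ this sheaf is $\sL''\otimes(\iota\circ\phi_\alpha)^*\sD_A$, and Taylor's formula identifies it globally with $\sL''\otimes(\phi_0\circ\iota)^*\sD_A$. As $g\,dx$ is a section of $\sL''$, the element $g\,dx\otimes1$ defines a class in $\HH^0(\wt Y,\Sp(\sM))$. Let $\chi$ be its image in $\HH^0(\wt Y,\Sp(\sL))$.

On each $U_\alpha$ the resolution is a filtered one, and our section has order at most $k$. Changing $\alpha$ raises order by at most $k$. Lifting the section to a \v Cech cocycle takes at most $n$ further steps. Hence $\chi$ comes from $F_K\Sp(\sL)$ with $K=(n+1)k$. This bound is independent of $p$. The cohomology modules of $F_K\Sp(\sL)$ are finite over $A$, so Proposition \ref{hodge}(i) and base change show that the restriction of $\chi$ to $f\ne0$ lies in $\wt V_K$.

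Over $f\ne0$ we can compute with $\phi_\alpha=\phi_0$. The two morphisms $\phi_0\circ\iota$ and $\iota\circ\phi_0$ agree on the $x_i$, and pull $y$ back to $f^p$ and $\phi_0(f)$ respectively. So $\chi$ restricts to
\[
\sum_j\frac1{j!}\Tr_{\phi_0}\bigl(g\,(f^p-\phi_0(f))^j\,dx\bigr)\otimes\partial_y^j.
\]
Passing to left modules replaces $\partial_y$ by $-\partial_y$, which gives $\Psi(g)$. Thus $\Psi(g)\in\wt V_K\cap F_k\wt{\sB}_f=\wt V_k$.

\emph{Step 2: $N_p\subseteq N'$.} By flatness, $\wt{\sI}_j\cap p^j\wt B=p^j\wt{\sI}_j$, where $\sI_j=\sI_j(f^t)$. Subtracting leading terms successively, we see that $N'$ consists of those elements of $\wt V_k$ whose coefficient of $\partial_y^j$ is divisible by $p^j$ for every $j$. So $N'$ contains the elements $\Psi(g)$ of Step 1. It is also stable under each $p\xi_i$.

\emph{Step 3: $N_p=N'$.} Divide the coefficient of $\partial_y^j$ by $p^j$ and reduce modulo $p$. This gives a surjection
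\[
\ell\colon N'\to\bigoplus_{j\le k}\sI_{j,p}\cong\bigoplus_{j\le k}\sG_{j,p},
\]
which turns $p\xi_i$ into multiplication by $\pm\xi_i$. Suppose that $\ell(\sum_jp^jv_j)=0$ with $v_j\in\wt V_j$. Then $v_j\in\wt V_{j-1}+p\wt V_j$ for every $j$. Hence $\Ker\ell=pN'$. Furthermore,
\[
\ell(\Psi(g))=\bigl(\Tr(g\,\delta(f)^j)/j!\bigr)_{j\le k}.
\]
By \eqref{eq:rho} and Proposition \ref{surj}, these elements map onto $\bigoplus_{j\le k}\sG_{j,p}/\Theta\sG_{j-1,p}$. Therefore $N'=N_p+pN'+\sum_ip\xi_iN'$. Iterating and using $p^{k+1}=0$, we get $N'=N_p$.
\end{proof}

\begin{rem}
Let $f$ be reduced and let $\alpha>0$ be rational. Musta\c t\u a and Popa \cite{MP} proved that the Hodge ideal $I_k(\alpha\dv f)$ is the image of $F_kV^\alpha\sB_f$ under
\[
\sum_jv_j\partial_y^j\mapsto\sum_j\alpha(\alpha+1)\cdots(\alpha+j-1)f^{k-j}v_j.
\]
Since $V^\alpha=V^{>t}$ for $t$ slightly smaller than $\alpha$, Theorem \ref{V} determines these ideals as well.
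\end{rem}

Our proof needs $D$ to be $\Q$-Cartier. It also gives no explicit bound on $p$, because it relies on good reduction of a log resolution.

\begin{ques}
Can Theorem \ref{1.2} be proved without resolution of singularities, with an explicit bound on the exceptional primes?
\end{ques}

\end{document}
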